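\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\CFB}{C_{\mathrm{FB}}}

\title{A single-letter strong converse bound for quantum channels with classical feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\Upsilon$-information of Wang, Fang and Tomamichel, in its semidefinite form, is an exponential strong converse rate for classical communication over every finite-dimensional quantum channel, even with unlimited classical feedback. This was known for covariant channels. For general channels, earlier bounds of this family needed a regularization or the larger geometric R\'enyi divergence. The result follows from an Arimoto-type inequality that holds at every block length, has no prefactor, and involves a single use of the channel. The proof runs many copies of a code in parallel and dominates each layer of channel uses by polynomially many completely positive maps. We also give channels on which the bound is exact up to two bits while the geometric bound is too large by an arbitrary amount. For the qubit depolarizing channel, we derive a closed-form strong converse rate strictly below the $\Upsilon$-information.
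\end{abstract}

\begin{IEEEkeywords}
Classical feedback, de Finetti reduction, Depolarizing channel, Quantum channels, Sandwiched R\'enyi divergence, Strong converse, $\Upsilon$-information.
\end{IEEEkeywords}

\section{Introduction}

Shannon \cite{Shannon} proved that feedback does not increase the capacity of a classical memoryless channel $W$. That capacity is the distance from $W$ to the channels that ignore their input,
\begin{align}
C=\min_{q}\max_x D\big(W(\cdot|x)\,\|\,q\big).\nonumber
\end{align}
Arimoto \cite{Arimoto} used R\'enyi divergences to show that the success probability decays exponentially at all rates above $C$, and his bound remains valid with feedback \cite{PV}.

For a quantum channel $\cN$ the situation is different. Classical feedback can increase the classical capacity \cite{BDSS,SS}, and no general formula is known for the feedback capacity $\CFB(\cN)$. Wang, Fang and Tomamichel \cite{WFT} proposed to measure the distance from $\cN$ to a set of useless completely positive maps. With the semidefinite description of that set, this distance is
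\begin{align}
\Upsilon_\beta(\cN)=\min_{\cM:\ \beta(\cM)\le1}D(\cN\|\cM),\label{ups}
\end{align}
where $D(\cN\|\cM)$ is the relative entropy of a single use and $\beta$ is the semidefinite program of \cite{WXD} (definitions in Section \ref{secPre}). They proved that the regularized $\Upsilon$-information bounds the unassisted capacity, and they obtained a single-letter strong converse for covariant channels. The general case remained open.

In this paper, we show that (\ref{ups}) is an exponential strong converse rate for every finite-dimensional channel, with or without classical feedback.

The usual argument compares the code over $\cN$ with the same code over a fixed useless map $\cM$. It pays the regularized divergence $\lim_k\frac1kD(\cN^{\otimes k}\|\cM^{\otimes k})$, which can be strictly larger than $D(\cN\|\cM)$ \cite{FFRS}. A second difficulty is that, with feedback, the $n$ uses cannot be permuted, so a de Finetti reduction does not apply to them. Our solution is to run $k$ copies of the code and to work on the $k$ simultaneous uses at each time. There we compare $\cN^{\otimes k}$ with $\cM^{\otimes k}$ preceded by a filter on the input. Such a filter is free, because it cannot make a useless map useful. We use the filters to glue bounds for product inputs into one operator inequality that holds for all inputs.

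Before giving the details, we recall the earlier bounds on $\CFB$. In 2004, Bowen \cite{Bowen} showed that $\CFB$ is at most the entanglement-assisted capacity $C_E$, and Cooney, Mosonyi and Wilde \cite{CMW} later proved the matching strong converse bound. Bowen and Nagarajan \cite{BN} showed that feedback does not help for entanglement-breaking channels, and Ding and Wilde \cite{DW} added the strong converse. In 2019, Ding, Quek, Shor and Wilde \cite{DQSW} bounded $\CFB$ by the maximum output entropy. Fang and Fawzi \cite{FF} replaced $D$ in (\ref{ups}) by the geometric R\'enyi divergence, and obtained a bound $\widehat\Upsilon\ge\Upsilon_\beta$ on the unassisted capacity of every channel. The work closest to ours is that of Ding, Khatri, Quek, Shor, Wang and Wilde \cite{DKQ}. They proved that $\widehat\Upsilon$ is a strong converse rate with feedback. They also gave a bound in terms of the regularized sandwiched divergence, which simplifies for symmetric channels.

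Recently, Cheng and Tomamichel \cite{CT} and Beigi and Tomamichel \cite{BT} established the strong converse at the unassisted capacity, which is a regularized quantity. Wilde \cite{WildeEF} derived converse bounds with feedback from entanglement-of-formation potentials. His bounds are of a different type, and we do not claim that ours are smaller.

Several of our tools come from earlier work. Tomamichel, Wilde and Winter \cite{TWW} used a de Finetti reduction to remove the regularization from the Rains information. Independent copies of an adaptive protocol are used for two-way capacities in \cite{TwoWay}. Gao, Ji and Liu \cite{GJL} approximate $\cN^{\otimes k}$ by dominated maps, at the regularized divergence. The product form of a feedback code in Lemma \ref{lemform} also appears in \cite{WildeEr}.

The rest of the paper proceeds as follows. Section \ref{secPre} defines feedback codes and the quantities in the bound. Section \ref{secDes} describes the bound and its special cases, and Section \ref{secDer} derives it. Section \ref{secEx} contains two examples. Appendix \ref{appA} proves a continuity lemma, and Appendix \ref{appB} proves the bound for the depolarizing channel.

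\section{Preliminaries}\label{secPre}

\subsection{Maps and divergences}

All spaces are finite-dimensional, $\log$ is to base two, and $\|\cdot\|$ of an operator is its operator norm. A linear map $\cG$ from operators on $A$ to operators on $B$ has the Choi operator
\begin{align}
J_\cG=\sum_{i,j}|i\rangle\langle j|\otimes\cG(|i\rangle\langle j|)\nonumber
\end{align}
on $R\otimes B$, where $R$ is a copy of $A$. Thus $\cG(\rho)=\Tr_R[J_\cG(\rho^T\otimes I)]$. We omit identity factors on $B$ when no confusion can arise.

We write $\cG\le\cG'$ if $J_\cG\le J_{\cG'}$, that is, if $\cG'-\cG$ is completely positive (CP). For a CP map we put $\|\cG\|=\|\Tr_BJ_\cG\|$, so that
\begin{align}
\Tr\,(\id\otimes\cG)(X)\le\|\cG\|\Tr X\quad\text{for all }X\ge0.\label{tracenorm}
\end{align}
For an operator $C$ on $R$, the \emph{filtered map} $\cG^C$ is the map with Choi operator $CJ_\cG C^\dagger$. Equivalently,
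\begin{align}
\cG^C(\rho)=\cG(C^T\rho\,\overline C).\label{filter}
\end{align}

Let $\varphi$ be a state, $\mu\ge0$ and $\alpha>1$. The relative entropy and the sandwiched R\'enyi divergence \cite{MDSFT,WWY} are
\begin{align}
D(\varphi\|\mu)=\Tr\varphi(\log\varphi-\log\mu),\qquad
\wD_\alpha(\varphi\|\mu)=\frac1{\alpha-1}\log\Tr\big(\mu^{\frac{1-\alpha}{2\alpha}}\varphi\,\mu^{\frac{1-\alpha}{2\alpha}}\big)^\alpha.\nonumber
\end{align}
Both are $+\infty$ unless the support of $\mu$ contains that of $\varphi$. We use three standard properties of $\wD_\alpha$ \cite[Ch.~4]{Tom}. It is additive on tensor products. It does not increase when a channel is applied to both arguments. It is at most $\frac1{\alpha-1}\log\Tr\varphi^\alpha\mu^{1-\alpha}$, with equality when $\varphi$ and $\mu$ commute.

For a state $\rho$ on $R$, let $\cG[\rho]=\rho^{1/2}J_\cG\rho^{1/2}$. This is the output of $\id\otimes\cG$ on a pure state with marginal $\rho$. For a channel $\cN$ and a CP map $\cM$, define
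\begin{align}
D(\cN\|\cM)=\sup_{\rho>0}D(\cN[\rho]\,\|\,\cM[\rho]),\qquad
\wD_\alpha(\cN\|\cM)=\sup_{\rho>0}\wD_\alpha(\cN[\rho]\,\|\,\cM[\rho]).\nonumber
\end{align}
Allowing singular $\rho$ cannot decrease these suprema, so our bounds also hold with that convention.

\subsection{Useless maps}

For a CP map $\cM$, let
\begin{align}
\nu(\cM)=\min\{\Tr S:\ \cM(\rho)\le S\text{ for all states }\rho\},\qquad
\nu^\infty(\cM)=\limsup_{k\to\infty}\nu(\cM^{\otimes k})^{1/k}.\nonumber
\end{align}
Maps with $\nu\le1$ are called constant-bounded in \cite{WFT}. The semidefinite program of \cite{WXD} is
\begin{align}
\beta(\cM)=\min\big\{\Tr S:\ -W\le J_\cM^{T_B}\le W,\ \ -I\otimes S\le W^{T_B}\le I\otimes S\big\},\label{beta}
\end{align}
where $W$ and $S$ are Hermitian and $T_B$ is the partial transpose. The function $D(\cN[\rho]\|\cM[\rho])$ is convex in $\cM$ and concave in $\rho$ \cite{WFT}. Hence (\ref{ups}) is a convex--concave saddle-point problem in matrices of size at most $d_Ad_B$, where $d_A$ and $d_B$ are the dimensions of $A$ and $B$.

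\subsection{Feedback codes}

An $(n,K)$ \emph{feedback code} transmits a uniform message $m\in\{1,\dots,K\}$ from Alice to Bob. Each of them has a quantum memory, and the two memories start in a product state independent of $m$. Round $i=1,\dots,n$ has three steps.
\begin{itemize}
\item[(a)] Bob applies a quantum instrument to his memory and sends its classical outcome $f_i$ to Alice.
\item[(b)] Alice applies to her memory a channel that depends on $(m,f_1,\dots,f_i)$. It produces a new memory and the input $A_i$.
\item[(c)] The channel $\cN$ maps $A_i$ to $B_i$, which Bob adds to his memory.
\end{itemize}
At the end, Bob measures his memory to obtain an estimate $\hat m$. Bob's operations may depend on his earlier outcomes. The memories and the feedback alphabets are finite, but their sizes are not limited. Shared randomness and separable initial states can be created through $f_1$.

We denote the success probability $\Pr\{\hat m=m\}$ by $P$. The capacity $\CFB(\cN)$ is the supremum of the rates $\frac1n\log K$ at which $P\to1$ is possible. We call $R_0$ an \emph{exponential strong converse rate} if for every $R_1>R_0$ there is $c>0$ such that $P\le2^{-cn}$ for all codes with $\log K\ge nR_1$. Every such $R_0$ is an upper bound on $\CFB(\cN)$.

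\section{Description of the bound}\label{secDes}

Fix a channel $\cN$, any CP map $\cM$ with the same input and output spaces, and $\alpha>1$. We prove that every $(n,K)$ feedback code satisfies
\begin{align}
\log P\le-\frac{\alpha-1}{\alpha}\Big(\log K-n\big[\wD_\alpha(\cN\|\cM)+\log\nu^\infty(\cM)\big]\Big).\label{main}
\end{align}
The divergence in (\ref{main}) is that of one channel use. The map $\cM$ is ours to choose, and the following choices make the second term single-letter as well.
\begin{itemize}
\item[(1)] \emph{Constant channels.} If $\cM(\rho)=\sigma\Tr\rho$ for a state $\sigma$, then $\nu^\infty(\cM)=1$. We recover the bound of \cite{CMW} for classical feedback. For a classical channel this is Arimoto's bound.
\item[(2)] \emph{Maps with $\beta(\cM)\le1$.} Here $\nu^\infty(\cM)\le1$ by Lemma \ref{lemnu}. Letting $\alpha\downarrow1$ gives the strong converse rate $\Upsilon_\beta(\cN)$.
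\item[(3)] \emph{Entanglement-breaking maps.} Here $\nu^\infty(\cM)\le\nu(\cM)$ by Lemma \ref{lemnu}. Thus all constant-bounded entanglement-breaking maps may be added to the minimization in (\ref{ups}).
\end{itemize}
Table \ref{tabcomp} compares case (2) with the earlier bounds of the same family. The geometric and the regularized divergences are both at least $D(\cN\|\cM)$. The bound $\Upsilon_\beta$ is therefore never larger than either bound of \cite{DKQ}. It is also at most $C_E$ and at most $\log\beta(\cN)$, as is seen by taking $\cM$ constant or $\cM=\cN/\beta(\cN)$.

\begin{table}[h]
\caption{Strong converse rates obtained by minimizing a divergence over useless maps.}\label{tabcomp}
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Divergence & Channels & Feedback & Single-letter\\
\hline
Relative entropy \cite{WFT} & covariant & no & yes\\
Geometric R\'enyi \cite{FF,DKQ} & all & yes & yes\\
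Regularized sandwiched R\'enyi \cite{DKQ} & all & yes & no\\
Relative entropy, Theorem \ref{ThUps} & all & yes & yes\\
\hline
\end{tabular}
\end{table}

\section{Derivation of the bound}\label{secDer}

In this section we prove (\ref{main}). Lemma \ref{lemform} writes the success probability as a multilinear function of the channel uses, and Lemma \ref{lemtwo} bounds that function in two ways. Lemma \ref{lemdef} selects polynomially many input states. Lemma \ref{lemone} decomposes $\cN^{\otimes k}$ relative to one of them. Lemma \ref{lemglue}, the main step, glues these decompositions together. Theorem \ref{ThMain} then gives (\ref{main}). We end with two short lemmas and Theorem \ref{ThUps}, which passes to $\Upsilon_\beta$.

\begin{lemma}\label{lemform}
For every $(n,K)$ feedback code there are states $\rho_{m,f}$ on $A^{\otimes n}$ and operators $\Lambda_{m,f}\ge0$ on $B^{\otimes n}$, indexed by the message $m$ and the transcript $f=(f_1,\dots,f_n)$, such that $\sum_{m,f}\Lambda_{m,f}=I$ and the following holds. If CP maps $\cG_1,\dots,\cG_n$ replace the $n$ channel uses, then the weight of the event $\hat m=m$ is
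\begin{align}
P(\cG_1,\dots,\cG_n)=\frac1K\sum_{m,f}\Tr\big[\Lambda_{m,f}\,(\cG_1\otimes\cdots\otimes\cG_n)(\rho_{m,f})\big].\label{form}
\end{align}
In particular, $P=P(\cN,\dots,\cN)$.
\end{lemma}
\begin{IEEEproof}
Fix $m$ and $f$. Alice's operations are then a fixed sequence of channels, none of which takes a quantum input from Bob. Composing them and discarding her final memory gives a state $\rho_{m,f}$ of $A_1,\dots,A_n$.

Bob's operations are the CP maps that belong to the outcomes $f_1,\dots,f_n$, followed by the measurement operator for $\hat m=m$. Composing them gives a positive linear functional on the operators of $B_1,\dots,B_n$, which we write as $X\mapsto\Tr[\Lambda_{m,f}X]$. The instruments preserve the trace when summed over their outcomes, so $\sum_{m,f}\Lambda_{m,f}=I$.

Maps on different systems commute. We may therefore apply all of Alice's maps first, then all the $\cG_i$, and then all of Bob's maps. This gives (\ref{form}).
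\end{IEEEproof}

We take (\ref{form}) as the definition of $P(\cG_1,\dots,\cG_n)$ for arbitrary linear maps. It is multilinear. On CP maps it is nonnegative, and it is nondecreasing in each argument.

\begin{lemma}\label{lemtwo}
Let $\cG_1,\dots,\cG_n$ and $\cM$ be CP maps with $\cG_i\le\cM^{C_i}$ for all $i$. Then, for every $\theta\in(0,1)$,
\begin{align}
P(\cG_1,\dots,\cG_n)\le\left(\frac{\nu(\cM^{\otimes n})}{K}\right)^{\theta}\ \prod_{i=1}^n\|\cG_i\|^{1-\theta}\|C_i\|^{2\theta}.\nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
First follow the protocol in time order, keeping $m$ and the transcript in classical registers. The joint state starts with trace one. Steps (a) and (b) preserve its trace. By (\ref{tracenorm}), step (c) multiplies the trace by at most $\|\cG_i\|$. Hence
\begin{align}
P(\cG_1,\dots,\cG_n)\le\prod_i\|\cG_i\|.\label{first}
\end{align}
Next, let $S$ attain $\nu(\cM^{\otimes n})$ and put $C=C_1\otimes\cdots\otimes C_n$. For every state $\rho$,
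\begin{align}
(\cG_1\otimes\cdots\otimes\cG_n)(\rho)\stackrel{(a)}{\le}\cM^{\otimes n}(C^T\rho\,\overline C)\stackrel{(b)}{\le}\|C\|^2S,\nonumber
\end{align}
where (a) follows from $\cG_i\le\cM^{C_i}$ and (\ref{filter}), and (b) holds because $C^T\rho\,\overline C$ is positive with trace at most $\|C\|^2$. Substituting in (\ref{form}) and using $\sum_{m,f}\Lambda_{m,f}=I$, we obtain
\begin{align}
P(\cG_1,\dots,\cG_n)\le\frac{\nu(\cM^{\otimes n})}{K}\prod_i\|C_i\|^2.\label{second}
\end{align}
The claim is the weighted geometric mean of (\ref{first}) and (\ref{second}).
\end{IEEEproof}

For the next three lemmas, fix $k\ge1$ and set
\begin{align}
\kappa=(k+1)^{d_A^2d_B^2}.\nonumber
\end{align}
An operator on a $k$-fold tensor power is \emph{invariant} if it commutes with all permutations of the $k$ factors. The invariant operators on $(R\otimes B)^{\otimes k}$ form the $k$th symmetric power of a space of dimension $d_A^2d_B^2$, so their dimension is at most $\kappa$. Nonzero mutually orthogonal projectors are linearly independent. Consequently, a family of such projectors that are all invariant has at most $\kappa$ members.

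The following lemma is a finite version of the de Finetti reduction of \cite{CKR}.

\begin{lemma}\label{lemdef}
There are positive definite states $\rho_1,\dots,\rho_L$ on $R$, with $L\le\kappa$, such that every nonzero invariant projector $Q$ on $R^{\otimes k}$ satisfies
\begin{align}
\max_l\Tr[Q\rho_l^{\otimes k}]\ge1/\kappa.\nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $R'$ be a copy of $R$, let $\psi$ be a uniformly random pure state on $R\otimes R'$, and put $\omega=\mathbb E(\Tr_{R'}\psi)^{\otimes k}$. The projector onto the symmetric subspace of $(R\otimes R')^{\otimes k}$ equals $g\,\mathbb E\psi^{\otimes k}$, where $g\le\kappa$ is its rank.

An invariant state $\tau$ on $R^{\otimes k}$ has the purification $(\tau^{1/2}\otimes I)\sum_i|i\rangle|i\rangle$, which lies in that subspace. Hence $\tau\le\kappa\omega$. Taking $\tau=Q/\Tr Q$ gives $\Tr[Q\omega]\ge1/\kappa$.

The state $\Tr_{R'}\psi$ is almost surely positive definite. In finite dimension, the mean of a distribution lies in the convex hull of any set that carries it. So $\omega$ is in the convex hull of $\{\rho^{\otimes k}:\rho>0\}$. This set lies in a real affine space of dimension at most $\kappa-1$. By Carath\'eodory's theorem, $\omega$ is a convex combination of at most $\kappa$ states $\rho_l^{\otimes k}$, and the claim follows.
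\end{IEEEproof}

From now on we fix $\alpha>1$, and write $\theta=(\alpha-1)/\alpha$ and $\Delta=\wD_\alpha(\cN\|\cM)$. We assume $\Delta<\infty$.

\begin{lemma}\label{lemone}
For every state $\rho>0$ on $R$ there are at most $\kappa$ invariant operators $X_j\ge0$ on $(R\otimes B)^{\otimes k}$, and numbers $q_j,r_j>0$, such that
\begin{align}
J_\cN^{\otimes k}\le\kappa\sum_jX_j,\qquad X_j\le r_jJ_\cM^{\otimes k},\qquad \Tr[\rho^{\otimes k}X_j]=q_j,\qquad q_j^{1-\theta}r_j^\theta\le2^{k\theta\Delta}.\label{onestate}
\end{align}
\end{lemma}
\begin{IEEEproof}
Put $\varphi=\cN[\rho]^{\otimes k}$ and $\mu=\cM[\rho]^{\otimes k}$. Let $E_u$ be the spectral projectors of $\mu$, and let $\varphi'=\sum_uE_u\varphi E_u$. The $E_u$ are invariant, so there are at most $\kappa$ of them. The pinching inequality \cite{Hayashi} gives $\varphi\le\kappa\varphi'$.

The operators $\varphi'$ and $\mu$ are invariant and commute. Let $\Pi_j$ be those joint spectral projectors on which $\varphi'$ does not vanish. They are invariant, and there are at most $\kappa$ of them. Write
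\begin{align}
\varphi'=\sum_ja_j\Pi_j,\qquad\mu\Pi_j=b_j\Pi_j.\nonumber
\end{align}
Since $\Delta<\infty$, the kernel of $\mu$ is annihilated by $\varphi$, and hence by $\varphi'$. Thus $a_j,b_j>0$. Define
\begin{align}
q_j=a_j\Tr\Pi_j,\qquad r_j=a_j/b_j,\qquad X_j=a_j(\rho^{-1/2})^{\otimes k}\Pi_j(\rho^{-1/2})^{\otimes k}.\nonumber
\end{align}
The first two claims follow by conjugating $\varphi\le\kappa\varphi'$ and $a_j\Pi_j\le r_j\mu$ with $(\rho^{-1/2})^{\otimes k}$. The third is immediate. For the fourth,
\begin{align}
\sum_jq_jr_j^{\alpha-1}=2^{(\alpha-1)\wD_\alpha(\varphi'\|\mu)}\stackrel{(a)}{\le}2^{(\alpha-1)\wD_\alpha(\varphi\|\mu)}\stackrel{(b)}{\le}2^{(\alpha-1)k\Delta},\nonumber
\end{align}
where (a) is data processing under the pinching, which fixes $\mu$, and (b) is additivity. Finally, $q_j^{1-\theta}r_j^\theta=(q_jr_j^{\alpha-1})^{1/\alpha}$.
\end{IEEEproof}

Lemma \ref{lemone} controls $\Tr_BX_j$ only on average over the single input $\rho^{\otimes k}$. To use (\ref{first}) we need to control its operator norm. The next lemma achieves this with a partition of the identity on the input space.

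\begin{lemma}\label{lemglue}
There are finitely many CP maps $\cG_s$ from $A^{\otimes k}$ to $B^{\otimes k}$, and operators $C_s$ on $R^{\otimes k}$, such that
\begin{align}
\cN^{\otimes k}\le\sum_s\cG_s,\qquad\cG_s\le(\cM^{\otimes k})^{C_s},\qquad\sum_s\|\cG_s\|^{1-\theta}\|C_s\|^{2\theta}\le4\kappa^8\,2^{k\theta\Delta}.\nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
Apply Lemma \ref{lemone} to each state $\rho_l$ of Lemma \ref{lemdef}, obtaining $X_{lj}$, $q_{lj}$ and $r_{lj}$. Define the following invariant positive operators on $R^{\otimes k}$:
\begin{align}
H_l=\sum_j\frac{\Tr_{B^{\otimes k}}X_{lj}}{q_{lj}},\qquad T_l=(I+H_l)^{-1},\qquad T=\sum_lT_l.\nonumber
\end{align}
By (\ref{onestate}), $\Tr[\rho_l^{\otimes k}H_l]\le\kappa$.

We first bound the smallest eigenvalue $t>0$ of $T$. Let $Q$ be the corresponding spectral projector, which is invariant. For every $l$ we have $QT_lQ\le QTQ=tQ$, so $\|T_l^{1/2}Q\|^2\le t$. Therefore $T_l^{1/2}QT_l^{1/2}\le tI$, that is,
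\begin{align}
Q\le t(I+H_l)\quad\text{for every }l.\nonumber
\end{align}
For the index $l$ supplied by Lemma \ref{lemdef}, this yields $1/\kappa\le\Tr[Q\rho_l^{\otimes k}]\le t(1+\kappa)$. Hence
\begin{align}
t^{-1}\le2\kappa^2.\label{tbound}
\end{align}

Now put $F_l=T^{-1}T_l$. We have $T_l\le I$ and $T_lH_lT_l\le I$. Together with (\ref{tbound}), this gives
\begin{align}
\sum_lF_l=I,\qquad\|F_l\|^2\le4\kappa^4,\qquad F_lH_lF_l^\dagger\le T^{-2}\le4\kappa^4I.\label{Fl}
\end{align}
It follows that
\begin{align}
J_\cN^{\otimes k}=\Big(\sum_lF_l\Big)J_\cN^{\otimes k}\Big(\sum_lF_l\Big)^\dagger
\stackrel{(a)}{\le}\kappa\sum_lF_lJ_\cN^{\otimes k}F_l^\dagger
\stackrel{(b)}{\le}\kappa^2\sum_{l,j}F_lX_{lj}F_l^\dagger,\nonumber
\end{align}
where (a) is the Cauchy--Schwarz inequality for a sum of at most $\kappa$ terms, and (b) applies (\ref{onestate}) with $\rho=\rho_l$ to the $l$th term.

For $s=(l,j)$, let $\cG_s$ have the Choi operator $\kappa^2F_lX_{lj}F_l^\dagger$, and let $C_s=\kappa\sqrt{r_{lj}}\,F_l$. We have just proved the first claim. The second follows from $X_{lj}\le r_{lj}J_\cM^{\otimes k}$. Since $\Tr_{B^{\otimes k}}X_{lj}\le q_{lj}H_l$, (\ref{Fl}) gives
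\begin{align}
\|\cG_s\|\le4\kappa^6q_{lj},\qquad\|C_s\|^2\le4\kappa^6r_{lj}.\nonumber
\end{align}
By (\ref{onestate}), each term of the sum in the third claim is at most $4\kappa^62^{k\theta\Delta}$. There are at most $\kappa^2$ terms.
\end{IEEEproof}

These five lemmas give the main result.

\begin{theorem}\label{ThMain}
Let $\cN$ be a finite-dimensional channel, let $\cM$ be a CP map between the same spaces, and let $\alpha>1$ satisfy $\wD_\alpha(\cN\|\cM)<\infty$. Then every $(n,K)$ feedback code satisfies (\ref{main}).
\end{theorem}
\begin{IEEEproof}
Run $k$ independent copies of the code in parallel, round by round. The result is an $(n,K^k)$ feedback code for $\cN^{\otimes k}$ with success probability $P^k$. Let $P_k(\cdot)$ be its multilinear function (\ref{form}). Then
\begin{align}
P^k&\stackrel{(a)}{\le}\sum_{s_1,\dots,s_n}P_k(\cG_{s_1},\dots,\cG_{s_n})\nonumber\\
&\stackrel{(b)}{\le}\left(\frac{\nu(\cM^{\otimes kn})}{K^k}\right)^\theta\Big(\sum_s\|\cG_s\|^{1-\theta}\|C_s\|^{2\theta}\Big)^n\nonumber\\
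&\stackrel{(c)}{\le}\left(\frac{\nu(\cM^{\otimes kn})}{K^k}\right)^\theta\big(4\kappa^82^{k\theta\Delta}\big)^n,\nonumber
\end{align}
where (a) follows from monotonicity, multilinearity and $\cN^{\otimes k}\le\sum_s\cG_s$, (b) is Lemma \ref{lemtwo} applied with $\cM^{\otimes k}$, and (c) is Lemma \ref{lemglue}.

Take $k$th roots and let $k\to\infty$, with the code fixed. Since $\kappa$ is polynomial in $k$, we obtain
\begin{align}
P\le\big(\nu^\infty(\cM)^n\,2^{n\Delta}/K\big)^\theta,\nonumber
\end{align}
which is (\ref{main}).
\end{IEEEproof}

It remains to bound $\nu^\infty$ and to let $\alpha\downarrow1$. The first part of the next lemma is contained in \cite{WXD,WFT}; we include the short proof.

\begin{lemma}\label{lemnu}
Every CP map satisfies $\nu^\infty(\cM)\le\beta(\cM)$. If $\cM$ is entanglement-breaking, then also $\nu^\infty(\cM)\le\nu(\cM)$.
\end{lemma}
\begin{IEEEproof}
Let $(W,S)$ be feasible in (\ref{beta}). For every state $\rho$ we have $\cM(\rho)^T\le\Tr_R[W(\rho^T\otimes I)]$. Transposing gives $\cM(\rho)\le\Tr_R[W^{T_B}(\rho^T\otimes I)]\le S$. Hence $\nu\le\beta$.

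If $\pm X_i\le Y_i$ for $i=1,2$, then $\pm X_1\otimes X_2\le Y_1\otimes Y_2$, as is seen by adding pairs of the positive operators $(Y_1\pm X_1)\otimes(Y_2\pm X_2)$. So $(W^{\otimes k},S^{\otimes k})$ is feasible for $\cM^{\otimes k}$, and $\nu(\cM^{\otimes k})\le\beta(\cM)^k$.

Now let $\cM(\rho)=\sum_y\Tr[E_y\rho]\,\tau_y$ with $E_y,\tau_y\ge0$. Let $\cM'$ be CP, and let $S$ and $S'$ attain $\nu(\cM)$ and $\nu(\cM')$. For a bipartite state $\rho$ with first marginal $\rho_1$,
\begin{align}
(\cM\otimes\cM')(\rho)=\sum_y\tau_y\otimes\cM'\big(\Tr_1[E_y\rho]\big)\le\cM(\rho_1)\otimes S'\le S\otimes S'.\nonumber
\end{align}
Induction gives $\nu(\cM^{\otimes k})\le\nu(\cM)^k$.
\end{IEEEproof}

\begin{lemma}\label{lemcont}
If $D(\cN\|\cM)<\infty$, there is a constant $c'$ such that $\wD_\alpha(\cN\|\cM)\le D(\cN\|\cM)+c'(\alpha-1)$ for all $1<\alpha\le3/2$.
\end{lemma}

Appendix \ref{appA} contains the proof.

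\begin{theorem}\label{ThUps}
For every finite-dimensional channel $\cN$ and every nonzero CP map $\cM$, the number $D(\cN\|\cM)+\log\nu^\infty(\cM)$ is an exponential strong converse rate with classical feedback. So are $\Upsilon_\beta(\cN)$ and $\inf_k\frac1k\Upsilon_\beta(\cN^{\otimes k})$. In particular,
\begin{align}
\CFB(\cN)\le\Upsilon_\beta(\cN).\nonumber
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $R_1>D(\cN\|\cM)+\log\nu^\infty(\cM)$. By Lemma \ref{lemcont}, the bracket in (\ref{main}) is smaller than $R_1$ for some $\alpha>1$. Theorem \ref{ThMain} then gives exponential decay for all codes with $\log K\ge nR_1$. An infimum of exponential strong converse rates is again such a rate, so the claim for $\Upsilon_\beta(\cN)$ follows from Lemma \ref{lemnu}. For the last rate, apply this claim to $\cN^{\otimes k}$ and to $k$ parallel copies of the code, and take $k$th roots.
\end{IEEEproof}

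\section{Examples}\label{secEx}

We first show that $\Upsilon_\beta$ can be far below the earlier single-letter strong converse rates. We then turn to a covariant channel, where the multilinear form (\ref{form}) leads to a rate below $\Upsilon_\beta$.

\subsection{A noiseless channel together with a classical--quantum channel}

Let $d\ge4$ and $\epsilon=1/\log d$. Let $\cW$ be the classical--quantum channel with the $2d$ pure outputs
\begin{align}
|w_{x,\pm}\rangle=\sqrt{1-\epsilon}\,|0\rangle\pm\sqrt\epsilon\,|x\rangle,\qquad x=1,\dots,d.\nonumber
\end{align}
Their average is $\sigma=\operatorname{diag}(1-\epsilon,\epsilon/d,\dots,\epsilon/d)$. Each output has relative entropy $\chi=h(\epsilon)+\epsilon\log d\le2$ with respect to $\sigma$, where $h$ is the binary entropy. This is the capacity of $\cW$.

Take $\cN=\id_d\otimes\cW$ and $\cM=\frac1d\id_d\otimes\mathcal R$, where $\mathcal R(\rho)=\sigma\Tr\rho$. The pair $W=I\otimes S$ and $S=\frac1dI\otimes\sigma$ is feasible in (\ref{beta}), so $\beta(\cM)\le1$. Conditioning on the classical input of $\cW$ shows that $D(\cN\|\cM)\le\log d+\chi$. This rate is achievable without feedback. Hence
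\begin{align}
\CFB(\cN)=\Upsilon_\beta(\cN)=\log d+\chi\le\log d+2.\nonumber
\end{align}

In contrast, $C_E(\cN)\ge2\log d$. To bound $\widehat\Upsilon$, recall that the geometric R\'enyi divergence of a pure state $|v\rangle$ from $\mu$ is $\log\langle v|\mu^{-1}|v\rangle$. Any map with $\beta\le1$ has all its outputs below some $S$ with $\Tr S\le1$. Average over the outputs $|v\rangle=|i\rangle|w_{x,\pm}\rangle$ of $\cN$, whose mean is $\bar\omega=\frac1dI\otimes\sigma$. The Cauchy--Schwarz inequality gives
\begin{align}
\max_v\langle v|S^{-1}|v\rangle\ge\Tr[S^{-1}\bar\omega]\ge\big(\Tr\sqrt{\bar\omega}\big)^2\ge\epsilon d^2.\nonumber
\end{align}
Thus $\log\beta(\cN)\ge\widehat\Upsilon(\cN)\ge2\log d-\log\log d$. For large $d$, all three earlier rates are nearly twice the capacity.

\subsection{The qubit depolarizing channel}

Let $\cN_\lambda(\rho)=\lambda\rho+(1-\lambda)\Tr[\rho]\,I/2$. For $0\le\lambda\le1/3$ this channel is entanglement-breaking, and its feedback capacity is known \cite{BN}. We therefore consider $1/3<\lambda<1$. The unassisted capacity is $1-h(\frac{1-\lambda}2)$ \cite{King}.

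\begin{theorem}\label{ThDep}
For $1/3<\lambda<1$, define $\phi\in(0,\pi/2)$ and $U(\lambda)$ by
\begin{align}
\cos\phi=1-\frac{4\lambda^2}{(1+\lambda)(1+3\lambda)},\qquad
U(\lambda)=\log(1+\lambda)-\frac{\lambda(1-\lambda)}{1+\lambda}\cdot\frac{\phi}{\sin\phi}\log e.\nonumber
\end{align}
Then $U(\lambda)$ is an exponential strong converse rate for $\cN_\lambda$ with classical feedback, and
\begin{align}
U(\lambda)<1-\tfrac34(1-\lambda)\log3\le\Upsilon_\beta(\cN_\lambda).\label{depcomp}
\end{align}
\end{theorem}

The proof is in Appendix \ref{appB}. It treats the success probability as a polynomial in a complex noise parameter. Analytic arguments have also been used for PPT entanglement distillation, by Lami \cite{Lami} and by Barber and Pirandola \cite{BP}.

Table \ref{tabdep} lists some values. By (\ref{depcomp}), $U(\lambda)$ improves on the strong converse rates of \cite{DKQ} throughout the range. As a bound on $\CFB$ alone, it may well be weaker than the bound of \cite{WildeEF}.

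\begin{table}[h]
\caption{Rates for the qubit depolarizing channel, in bits per channel use.}\label{tabdep}
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$\lambda$ & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9\\
\hline
Unassisted capacity & 0.119 & 0.189 & 0.278 & 0.390 & 0.531 & 0.714\\
$U(\lambda)$ & 0.219 & 0.321 & 0.435 & 0.561 & 0.698 & 0.845\\
Lower bound (\ref{depcomp}) on $\Upsilon_\beta$ & 0.287 & 0.406 & 0.525 & 0.643 & 0.762 & 0.881\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

We proved that
\begin{align}
\Upsilon_\beta(\cN)=\min_{\beta(\cM)\le1}D(\cN\|\cM)\nonumber
\end{align}
is an exponential strong converse rate for every finite-dimensional quantum channel with classical feedback. The obstacle was the nonadditivity of the channel divergence. We avoided it by placing filters in front of the useless map, and by applying a de Finetti reduction across parallel copies of the code.

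Two questions remain. First, \cite{WFT} also defines the $\Upsilon$-information with the larger set of all constant-bounded maps. Theorem \ref{ThUps} covers such a map when $\nu^\infty(\cM)\le1$, but we do not know whether the larger set gives a valid bound in general. Second, our bounds do not determine $\CFB$ in general. In particular, they do not decide whether feedback increases the capacity of the qubit depolarizing channel.

\appendices

\section{Proof of Lemma \ref{lemcont}}\label{appA}

Since $D(\cN\|\cM)<\infty$, the support of $J_\cM$ contains that of $J_\cN$. So $J_\cN\le cJ_\cM$ for some finite $c$. Fix $\rho>0$, and put $\varphi=\cN[\rho]$ and $\mu=\cM[\rho]$. Then $\varphi\le c\mu$ and $\Tr\mu\le\|\cM\|$.

We use the distributions of Nussbaum and Szko{\l}a \cite{NS}. Let $\varphi$ and $\mu$ have eigenvalues $a_x$ and $b_y$, with orthonormal eigenvectors $u_x$ and $v_y$. Draw $(x,y)$ with probability $a_x|\langle u_x|v_y\rangle|^2$, and set $Z=\ln(a_x/b_y)$, which is almost surely finite. Then
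\begin{align}
\mathbb EZ=D(\varphi\|\mu)\ln2,\qquad\mathbb Ee^{-Z}\le\Tr\mu\le\|\cM\|,\qquad\mathbb Ee^Z=\Tr\varphi^2\mu^{-1}\le c.\nonumber
\end{align}
The last inequality holds because $\varphi\le c\mu$ implies $\varphi^{1/2}\mu^{-1}\varphi^{1/2}\le cI$.

Let $s=\alpha-1\le1/2$. Taylor's theorem and the bound $z^2e^{-|z|/2}\le3$ give
\begin{align}
e^{sZ}\le1+sZ+\tfrac12s^2Z^2e^{|Z|/2}\le1+sZ+\tfrac32s^2(e^Z+e^{-Z}).\nonumber
\end{align}
Since $\Tr\varphi^\alpha\mu^{1-\alpha}=\mathbb Ee^{sZ}$ and $\ln(1+u)\le u$, we conclude that
\begin{align}
\wD_\alpha(\varphi\|\mu)\le\frac1s\log\mathbb Ee^{sZ}\le D(\varphi\|\mu)+\tfrac32s\,(c+\|\cM\|)\log e.\nonumber
\end{align}
The last term does not depend on $\rho$. Taking the supremum over $\rho$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Theorem \ref{ThDep}}\label{appB}

Fix an $(n,K)$ feedback code. For complex $z$, define $\cN_z$ by the same formula as $\cN_\lambda$, and put $p(z)=P(\cN_z,\dots,\cN_z)$. This is a polynomial of degree at most $n$, and $p(\lambda)=P$. Substitute $z=1/(1+2\xi)$ and define
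\begin{align}
F(\xi)=\frac{p(z)}{(1+z)^n}.\nonumber
\end{align}
Since $1+z=2(1+\xi)/(1+2\xi)$, the function $F$ is a polynomial of degree at most $n$ divided by $(1+\xi)^n$. It is therefore analytic and bounded on $\operatorname{Re}\xi\ge0$. Lemma \ref{lemF} bounds $F$ on this half-plane and on a disc. The maximum principle then combines the two bounds.

\begin{lemma}\label{lemF}
For $\operatorname{Re}\xi\ge0$ we have $|F(\xi)|\le1/K$. Moreover, let $0<\lambda'<1$ and $x=(1-\lambda')/(2\lambda')$. Then $|F(\xi)|\le(1+\lambda')^{-n}$ for all $\xi$ with $\operatorname{Re}\xi\ge0$ in the disc
\begin{align}
(3+6x+2x^2)|\xi|^2-2x(1+3x+x^2)\operatorname{Re}\xi-x^2\le0.\label{disc}
\end{align}
\end{lemma}
\begin{IEEEproof}
The partial transpose of $J_{\cN_z}$ is $z\,\mathrm{SWAP}+(1-z)I/2$. It is normal, with eigenvalues $(1+z)/2$ and $(1-3z)/2$. The ratio of the second to the first has modulus $|\xi-1|/|\xi+1|\le1$, so the operator norm is $|1+z|/2$. Hence
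\begin{align}
\big|\Tr[\Lambda\,\cN_z^{\otimes n}(\rho)]\big|=\big|\Tr[(J_{\cN_z}^{T_B})^{\otimes n}(\rho^T\otimes\Lambda^T)]\big|\le\left(\frac{|1+z|}2\right)^n\Tr\Lambda\nonumber
\end{align}
for every state $\rho$ and every $\Lambda\ge0$. Summing in (\ref{form}) and using $\sum_{m,f}\Tr\Lambda_{m,f}=2^n$ proves the first claim.

Next, $\cN_z$ is a linear combination of the four Pauli conjugations. The identity has coefficient $(1+3z)/4$, and each of the others has coefficient $(1-z)/4$. For any sequence of channels, (\ref{form}) is a probability. Multilinearity therefore gives
\begin{align}
|F(\xi)|^{1/n}\le\frac{|1+3z|+3|1-z|}{4|1+z|}=\frac{|2+\xi|+3|\xi|}{4|1+\xi|}.\label{pauli}
\end{align}
By the Cauchy--Schwarz inequality,
\begin{align}
(|2+\xi|+3|\xi|)^2\le(2+4x)\left(\frac{|2+\xi|^2}{2+x}+\frac{3|\xi|^2}{x}\right).\nonumber
\end{align}
So the right side of (\ref{pauli}) is at most $(2+4x)/(4+4x)=1/(1+\lambda')$ whenever
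\begin{align}
\frac{|2+\xi|^2}{2+x}+\frac{3|\xi|^2}{x}\le\frac{(2+4x)|1+\xi|^2}{(1+x)^2}.\nonumber
\end{align}
Multiplying this condition by $x(2+x)(1+x)^2/2$ and expanding gives (\ref{disc}).
\end{IEEEproof}

\emph{The strong converse.} Take $\lambda'\in(\lambda,1)$. The disc (\ref{disc}) is symmetric about the real axis, and its rightmost point is $x$. Its boundary meets the imaginary axis at $\pm i\eta$, where $\eta=x/\sqrt{3+6x+2x^2}$. Let $\Omega$ be the open right half-plane with the disc removed, and let
\begin{align}
\Theta(\xi)=\arg(\xi+i\eta)-\arg(\xi-i\eta).\nonumber
\end{align}
This function is bounded and harmonic in $\Omega$. It vanishes on the two boundary rays. By the inscribed angle theorem, it equals the constant $\Theta(x)=2\arctan(\eta/x)$ on the boundary arc. Put $\omega(\xi)=\Theta(\xi)/\Theta(x)$. The function
\begin{align}
\ln|F(\xi)|+n\,\omega(\xi)\ln(1+\lambda')+(1-\omega(\xi))\ln K\nonumber
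\end{align}
is subharmonic and bounded above in $\Omega$. By Lemma \ref{lemF}, its upper limit is at most zero at all boundary points except possibly $\pm i\eta$ and $\infty$. A finite exceptional set does not affect the maximum principle for subharmonic functions that are bounded above \cite[Ch.~3]{Ransford}. So the function is at most zero in $\Omega$.

Evaluate it at $y=(1-\lambda)/(2\lambda)>x$, and write $\gamma=1-\omega(y)>0$. Since $P=(1+\lambda)^nF(y)$, we obtain
\begin{align}
\ln P\le-\gamma(\ln K-nU'),\qquad U'=\ln(1+\lambda')-\frac{\ln(1+\lambda')-\ln(1+\lambda)}{\gamma}.\label{depexp}
\end{align}
Neither $\gamma$ nor $U'$ depends on the code.

Now let $\lambda'\downarrow\lambda$, so that $x\uparrow y$. We have $\cos\Theta(x)=1-1/((1+x)(2+x))$, which tends to $\cos\phi$. On the positive real axis, $\Theta'(u)=-2\eta/(u^2+\eta^2)$, and $2\eta x/(x^2+\eta^2)=\sin\Theta(x)$. The mean value theorem gives
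\begin{align}
\gamma=\frac{y-x}{y}\cdot\frac{\sin\phi}{\phi}\,(1+o(1))=\frac{\lambda'-\lambda}{\lambda(1-\lambda)}\cdot\frac{\sin\phi}{\phi}\,(1+o(1)).\nonumber
\end{align}
Hence $U'\to U(\lambda)\ln2$. By (\ref{depexp}), $U(\lambda)$ is an exponential strong converse rate.

\emph{The first inequality in (\ref{depcomp}).} We use $\phi\ge\sin\phi$ and $\ln t\ge2(t-1)/(t+1)$ with $t=2/(1+\lambda)$. They give
\begin{align}
\ln2-\tfrac34(1-\lambda)\ln3-U(\lambda)\ln2\ge(1-\lambda)\left(\frac2{3+\lambda}+\frac\lambda{1+\lambda}-\frac34\ln3\right).\nonumber
\end{align}
The last factor is increasing on $[1/3,1]$, because $(3+\lambda)^2>2(1+\lambda)^2$ there. At $\lambda=1/3$ it equals $0.85-\frac34\ln3>0$.

\emph{The second inequality in (\ref{depcomp}).} Let $\beta(\cM)\le1$. By the proof of Lemma \ref{lemnu}, all outputs of $\cM$ lie below some $S$ with $\Tr S\le1$. Put $q=\frac34(1-\lambda)$, and let $\Phi$ be the maximally entangled state. Then $\cN_\lambda[I/2]=(1-q)\Phi+\frac q3(I-\Phi)$.

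The twirl over the unitaries $\overline V\otimes V$ fixes this state, and it maps $\mu=\cM[I/2]$ to an operator $a\Phi+b(I-\Phi)$. For a uniformly random pure qubit state $\psi$ we have $\Phi+\frac13(I-\Phi)=2\,\mathbb E[\psi^T\otimes\psi]$. Therefore
\begin{align}
a+b=2\,\mathbb E\Tr[\mu(\psi^T\otimes\psi)]=\mathbb E\Tr[\psi\,\cM(\psi)]\le\mathbb E\Tr[\psi S]\le\tfrac12.\nonumber
\end{align}
Data processing and the log-sum inequality now give
\begin{align}
D(\cN_\lambda\|\cM)\ge(1-q)\log\frac{1-q}a+q\log\frac q{3b}\ge-\log(a+b)-q\log3\ge1-q\log3.\nonumber
\end{align}
Minimizing over $\cM$ completes the proof. \hfill$\blacksquare$

\end{document}
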